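# Quenched versus annealed complexity of refuting random 3-satisfiability problems with the DPLL algorithm.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the search tree built by the Davis-Putnam-Loveland-Logemann (DPLL) algorithm, with the generalized unit-clause rule, on a random 3-SAT instance with $N$ variables and $\alpha N$ clauses. The growth equation of Cocco and Monasson gives an annealed estimate $e^{N\omega(\alpha)}$ of its size. We prove that this estimate is exponentially too large for typical instances at every large fixed ratio $\alpha$, and we find the order of the error. With high probability, the size of the tree, averaged over runs on a given instance, has an exponent between $\omega-(\ln\alpha)^C/\alpha^4$ and $\omega-c/\alpha^4$. The annealed theory is therefore right for exactly three orders in $1/\alpha$. In base 2, the exponent is $0.2915/\alpha+0.2674/\alpha^2+0.3833/\alpha^3+\dots$ The lower bound rests on a splitting of the instance into two independent parts, one of which drives the search while the other only eliminates branches.

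## I. Introduction.

The average partition function of a disordered system may be dominated by rare samples. Its logarithm, the annealed free energy, then differs from the quenched free energy, which describes a typical sample. The same distinction arises in the analysis of algorithms. The input plays the role of the disorder, the random choices of the algorithm that of the thermal noise, and the running time that of the partition function.

The refutation of random 3-SAT instances by the DPLL procedure [1] is a central example. Instances with more than $4.267$ clauses per variable are unsatisfiable with high probability [2], and Chvátal and Szemerédi showed that their resolution refutations are exponentially large [3]. Beame, Karp, Pitassi and Saks proved that the exponent is of order $1/\alpha$ for an ordered splitting rule [4].

Cocco and Monasson [5] described the growth of the tree under the generalized unit-clause (GUC) rule by a partial differential equation. They obtained an exponent at each ratio, equivalent to $0.292/\alpha$ in base 2 for large $\alpha$, and refined the calculation in [6]. Monasson then used generating functions to compute tree sizes averaged over instances [7]. These calculations are annealed. They agree closely with experiments on typical instances, but do not say whether the agreement is exact.

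We show here that it is not, and determine the discrepancy up to logarithmic factors. The result is stated in Section II. The upper bound is proved in Section III. The lower bound takes four steps. We grow the tree on a random part of the clauses (Section IV), bound the overlap between two branches (Section V), add the remaining clauses one at a time (Section VI), and return to the true search tree (Section VII). Three technical estimates are left to appendices.

Several tools come from earlier work. The weights $x^{C_1}y^{C_2}z^{C_3}$, including the choice $x=1/2$, are those of [5,7]. First moments restricted to typical degrees were used for the satisfiability threshold in [8]. Controlling an overlap by a two-replica annealed bound is in the spirit of [9]. The transfer of exponentially rare events from a planted model follows [10].

## II. The DPLL procedure and its annealed complexity.

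### A. Search trees.

An instance $F$ consists of $\alpha N$ independent clauses, each uniform among the clauses on three distinct variables. A *node* is a partial assignment whose residual formula has no empty clause and no unit clause. We write $C_i$ for the number of residual clauses of length $i$.

At a node, GUC picks uniformly a shortest clause, then one of its literals. There are two *moves*: $+$ makes this literal true and $-$ makes it false. Unit propagation follows. The literals made true by a move and its propagation form a *round*.

A *branch* $\gamma$ is a sequence of moves leading from the root to a node. Its weight $w(\gamma)$ is the product of the probabilities of the picks, each equal to $1/(2C_2)$ when $C_2>0$. We set
$$Q(F)=\sum_\gamma w(\gamma).$$
If $F$ is unsatisfiable, both moves are tried at every node. Then $Q(F)$ is the size of the search tree averaged over runs on the instance $F$, the quantity considered in [6, Theorem 6].

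### B. Solution of the growth equation.

Let $g=(\sqrt5-1)/2$, so that $g+g^2=1$. For $\tau\ge0$, define $x\in(1/2,g]$, $y$ and $z$ by
$$4x^3-3x+1=g^5e^{-3\tau},\qquad y=x+x^2,\qquad z'=\tfrac32(1+y)-3z,\quad z(0)=1. \tag{1}$$
Then $x(0)=g$, $y(0)=1$ and $y'=1+x-2y$. These are the characteristics of the growth equation of [5]. The annealed exponent at depth $tN$, and its maximum, are
$$\Omega(t)=-\int_0^t\ln x\Big(\ln\frac{1-t'}{1-t}\Big)\,dt'+\alpha\ln z\Big(\ln\frac1{1-t}\Big),\qquad \omega(\alpha)=\max_{0\le t\le3/\alpha}\Omega(t). \tag{2}$$

With $\tau=-\ln(1-t)$, a Taylor expansion of (1) gives, with rounded coefficients,
$$\Omega=0.481212\,\tau-0.102409\,\tau^2-0.017623\,\tau^3-\alpha\,(0.286475\,\tau^2-0.434752\,\tau^3+0.426290\,\tau^4)+O(\alpha^{-4}).$$
The maximum is reached at $t_*\simeq0.840/\alpha$, and
$$\frac{\omega(\alpha)}{\ln2}=\frac{0.2915}{\alpha}+\frac{0.2674}{\alpha^2}+\frac{0.3833}{\alpha^3}+O(\alpha^{-4}). \tag{3}$$

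### C. Statement of the result.

**Theorem.** *There are absolute constants $\alpha_0,c,C>0$ such that, for every fixed $\alpha\ge\alpha_0$, with probability tending to one as $N\to\infty$,*
$$\omega(\alpha)-\frac{(\ln\alpha)^C}{\alpha^4}\;\le\;\frac1N\ln Q(F)\;\le\;\omega(\alpha)-\frac{c}{\alpha^4}.$$

By Markov's inequality, the upper bound also holds for a single run.

Throughout, $\alpha$ is large and $L=\lceil\ln^2\alpha\rceil$. The letters $c,C$ and the symbol $O(\cdot)$ denote absolute constants, which may change from line to line. We write $A\lesssim B$ for $A\le L^CB$. The symbols $o(\cdot)$ and $O_\alpha(\cdot)$ refer to $N\to\infty$ at fixed $\alpha$.

## III. Upper bound on the typical complexity.

### A. The tilted exploration.

Let $Q_j$ be the contribution to $Q$ of the nodes with $j=tN$ assigned variables. We follow a branch one variable at a time, exposing all the occurrences of that variable in $F$. At step $i$ there remain $n=N-i$ variables, on which the unexposed literals are uniform [11].

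Given numbers $x_i$, set $y_j=z_j=1$ and
$$\tilde x_i=x_{i+1}+\frac{1-2x_{i+1}}{2n},\qquad y_i=y_{i+1}+\frac{1+x_{i+1}-2y_{i+1}}n,\qquad z_i=z_{i+1}+\frac{3(1+y_{i+1}-2z_{i+1})}{2n}.$$
Clauses evolve independently. Hence the expectation of $x_{i+1}^{C_1}y_{i+1}^{C_2}z_{i+1}^{C_3}$ after step $i$, summed over the surviving continuations, equals $\tilde x_i^{C_1}y_i^{C_2}z_i^{C_3}$ times
$$\frac1{\tilde x_i},\qquad\frac{1+x_{i+1}}{y_i}\qquad\text{or}\qquad\frac{1+y_{i+1}}{z_i}, \tag{4}$$
according to whether the shortest clause has length 1, 2 or 3.

First take $x_i=1/2$. The factors (4) are at most $16/7$, and $z_0=1-3t^2/8+t^3/4+o(1)$. Thus
$$\frac1N\ln\mathbb EQ_j\le t\Big[\ln\frac{16}7-\alpha t\Big(\frac38-\frac t4\Big)\Big]+o(1),$$
which is negative for $3/\alpha\le t\le1$.

For $t\le3/\alpha$, take $x_i=x\big(\ln(n/(N-j))\big)$. Then $y_i,z_i$ follow (1) up to $O(1/N)$. The weight $x^{C_1}y^{C_2}z^{C_3}$ is multiplied on average by $x_i^{-1}e^{O((1+C_1)/N)}$, with a further factor at most 2 when $C_2=0$.

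Normalizing each step defines a tilted law $\tilde{\mathbb E}$. Let $n_0$ be the number of steps with $C_2=0$. For any nonnegative function $\Phi$ of the branch and the instance,
$$\mathbb E\sum_{\gamma\text{ of depth }j}w(\gamma)\,\Phi\;\le\; e^{N\Omega(t)+o(N)}\;\tilde{\mathbb E}\Big[\Phi\;2^{n_0}\,e^{C\sum_iC_1/N}\Big], \tag{5}$$
where $\Phi=0$ unless the exploration ends at a node.

### B. Typical instances.

Let $d_v$ be the degree of the variable $v$, and $D_v$ the difference between its numbers of positive and negative occurrences. Put $R_v=D_v^2-d_v$, which has mean zero. By Chebyshev, Chernoff and union bounds, the following event $\mathcal T$ has probability $1-o(1)$:

- $\max d_v\le\ln N$, $\sum d_v^2\le10\alpha^2N$ and $|\sum R_v|\le N^{2/3}$.
- Any $3N/\alpha$ variables meet at most $\alpha N/2$ clauses, and entirely contain at most $6N/\alpha$.
- Any $N/\alpha$ literals have at most $1.55N$ occurrences.

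On $\mathcal T$, a branch of depth $j\le3N/\alpha$ has $C_3\ge\alpha N/2$ and $C_1\le6N/\alpha$ at all steps. If $j\le N/\alpha$, it also has $C_2\le1.55N$. We stop the exploration if one of these bounds, or the degree bound, fails.

Each step creates a 2-clause except with probability at most $e^{-\alpha/2}$. For any constant $A\geq1$, therefore,
$$\tilde{\mathbb E}A^{n_0}\le A\exp(Ae^{-\alpha/2}N).$$
Also $\sum_iC_1/N=O(N/\alpha^2)$. If $\alpha t\notin[1/2,1]$, then $\Omega(t)\le\omega-c/\alpha$, and (5) suffices.

Now suppose $\alpha t\in[1/2,1]$. Under the tilted law a step creates on average $C_2x/(ny)+o(1)<0.97$ unit clauses. The number $G$ of unit clauses in a round thus has an exponential tail. The round contributes at most $G\min(G,j)/N$ to $\sum_iC_1/N$. Hence $\tilde{\mathbb E}\,e^{A\sum_iC_1/N}=e^{o(N)}$ for any constant $A$, once $\alpha$ is large.

### C. Bias of the degrees.

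Let $R_i$ be the value of $R_v$ for the variable assigned at step $i$. Put $\sigma_i=-1$ if the step is a move $-$, and $\sigma_i=1$ otherwise.

Consider the number of true occurrences of this variable minus the number of false ones. The clause from which it was picked contributes $\sigma_i$. The other clauses contribute independently, with total mean
$$\delta_i=\frac1n\Big[\frac{3C_3(1-y)}{2z}+\frac{C_2(1-x)}y+\frac{C_1}{2x}\Big]+o(1).$$
Given the past and $\sigma_i$, the mean of $R_i$ is therefore $\bar R_i=2\sigma_i\delta_i+\delta_i^2+o(1)$.

We have $0\le\delta_i\le C$, $\delta_{i+1}-\delta_i=o(1)$, and $\delta_i\ge c$ for $i\le j/2$. A move $-$ on a 2-clause is followed by a step with $\sigma=1$, which cancels its term $2\sigma_i\delta_i$. Consequently,
$$\sum_i\bar R_i\ge cN/\alpha-Cn_0-o(N).$$
Since $-d\le R_i\le D^2$ and $\tilde{\mathbb E}D^4=O(\alpha^2)$, a second-order expansion gives, for $0\le\lambda\le\alpha^{-3}$,
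$$\tilde{\mathbb E}\,e^{-3\lambda\sum_i(R_i-\bar R_i)}\le e^{C\lambda^2\alpha^2N}.$$

For an unassigned variable, the signs are independent and uniform given the exploration and the positions of its occurrences. From $e^{-u}\le1-u+u^2/2$ we get $\mathbb Ee^{-\lambda R_v}\le e^{3\lambda^2d_v^2/2}$.

On $\mathcal T$ we may insert the factor $\exp(-\lambda\sum_vR_v+o(N))\ge1$ into (5). Averaging over the unexposed signs and applying Hölder's inequality to the three remaining factors, we obtain
$$\frac1N\ln\mathbb E[Q_j1_{\mathcal T}]\le\omega-\frac{c\lambda}\alpha+C\lambda^2\alpha^2+Ce^{-\alpha/2}+o(1).$$
Choose $\lambda$ a small multiple of $\alpha^{-3}$, sum over $j$ and apply Markov's inequality. This proves the upper bound.

## IV. Growth of the tree on the active clauses.

### A. Splitting the instance.

For the lower bound it is convenient to start with a few 2-clauses. Appendix C deduces the theorem from the following statement.

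**Proposition.** *Let $F$ have $\alpha N$ uniform 3-clauses and $M_2$ uniform 2-clauses, with $\alpha^{-10}N\le M_2\le\alpha^{-8}N$. For large $N$, $\ln Q(F)\ge N(\omega-L^C\alpha^{-4})$, except with probability $\exp(-\alpha^{-4}M_2)$.*

Call an event *negligible* if its probability is at most $\exp(-L\alpha^{-4}M_2)$. We may discard polynomially many such events. We may also take $F$ to be a Poisson process of intensity $\nu$ on the set of possible clauses. Conditioning on the two clause numbers costs only a factor $O(N)$, and we work on the event that they have their prescribed values.

The tilt of Section III keeps each implication with probability about $g$. This suggests declaring each 3-clause *active* with probability $g$, and *passive* otherwise. All initial 2-clauses are active. The active formula $F_1$, of intensity $\nu_1$, is independent of the passive one.

Let $T=\lfloor t_*N\rfloor$. A branch is stopped, and called *complete*, once it has assigned at least $T$ variables. Its rounds will have size at most $L$. The overshoot changes counts by $O(L)$ and is omitted from the notation.

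At a node with $j$ assigned variables, put
$$n=N-j,\qquad J=j+j_0,\qquad j_0=\frac{2M_2}{3g\alpha},$$
and evaluate $x,y,z$ at $\tau=\ln(n/(N-T))$. Let $z_*$ be the value of $z$ at the root.

The *pool* of the node is the set of all possible clauses that its assignment reduces to length two. Define recursively
$$\Lambda=\sum_{a\in\text{pool}}\nu_1(a)e^{-K(a)},\qquad U=\frac1{gz_*}\sum_{a\in\text{pool}}\nu_1(a)e^{-K^\circ(a)}.$$
Here $K(a)$ and $K^\circ(a)$ are the sums of $1/\Lambda$ and of $1/(yU)$ over the earlier nodes whose pool contained $a$. As $\sum1/J=O(L)$ along a branch, induction gives
$$K,\,K^\circ=O(L/\alpha),\qquad \Lambda,\;gU=\tfrac32g\alpha J\,\big(1+O(L/\alpha)\big),\qquad K^\circ-gK=O(L^2/\alpha^2). \tag{6}$$
In particular $\Lambda/n$ and $xU/n$ are smaller than $0.8$.

### B. Weighted branches.

A move in $F_1$ is *simple* if it assigns $k\le L$ variables without contradiction, and exactly $k-1$ residual clauses, all of length two, contain two of these variables. Its *special* clauses are the picked clause and the clauses used in propagation. A special 3-clause has one literal falsified in an earlier round, which we call its *anchor*.

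Let $P(+)=1/(1+x)$, $P(-)=x/(1+x)$ and $\theta(a)=xe^{K(a)-K^\circ(a)}/(gz_*)$. With $C_2$ counting active clauses, we attach to a simple move the numbers
$$\pi=P(\pm)\,\frac{e^{1-C_2/\Lambda}}{2\Lambda},\qquad \rho=\frac{\Lambda}{xU}\;e^{-k(xU-\Lambda)/n}\prod_{a\text{ special}}\theta(a). \tag{7}$$
Since $ue^{1-u}\le1$, the sum of $\pi$ over the moves at a node is at most one. By (6), $\rho=1+O(L^2/\alpha)$. For a branch made of simple moves, let $\ell(\gamma)=\prod\pi\rho$.

**Lemma 1.** *Up to a factor $1+O_\alpha(1/N)$ per round, averaging over $F_1$ and summing over branches with weight $\ell$ gives the following planted law, killed when a round exceeds size $L$.*

- *The sign has law $P$. The picked clause is drawn from the pool with weights $\nu_1e^{-K^\circ}$.*
- *Each literal made true implies a Poisson number, of mean $xU/n$, of further literals, through clauses drawn with the same weights.*
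- *Given the branch, the other active clauses form a Poisson process of intensity $\nu_1e^{-K}$, restricted to the clauses that leave its rounds unchanged and simple.*

*Proof.* Assume the last statement holds at a node. The factor $e^{1-C_2/\Lambda}$ multiplies the pool intensity by $e^{-1/\Lambda}$, and has mean $1+O_\alpha(1/N)$.

By Mecke's formula, the sum over moves with weight $\pi$ draws the picked clause with weights $\nu_1e^{-K}$. The pool clauses containing a given literal have mass $\Lambda/n$, so propagation is a Poisson branching process with this mean. Other clauses containing two variables of the round have total mass $O_\alpha(1/N)$. Finally, $\rho$ is the likelihood ratio of the announced law of the round to this one. ∎

Under the planted law, new literals are uniform among the unassigned ones. An anchor is any given earlier literal with probability $(1+O(L/\alpha))/J$. Round sizes have an exponential tail, and exceed $L$ with probability less than $\alpha^{-50}$.

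### C. Regular branches.

Consider a clause with at least two false literals, the second being falsified in round $u'$. If it has a true literal set in a round $u<u'$, we say that it *links* $u$ to $u'$. Otherwise it *blocks* the branch. In these definitions an initial 2-clause has a fictitious third literal, falsified before the first round.

The *descendants* of a set $D$ of rounds form the smallest set that contains $D$ and every round receiving an anchor or an active link from one of its members.

Put $\eta=CL^9\alpha^{-3}$ and $Y_0=L^{10}\alpha^{-4}N$. A complete branch is *regular* if it satisfies four conditions.

- **(R1)** At each node before the last, $C_2\ge\Lambda/2$ and $\sum_{\text{simple moves}}\pi\rho\ge1-\eta$.
- **(R2)** At most $T/L^3$ literals belong to rounds of size larger than $L^{1/4}$.
- **(R3)** Every set $A$ of at least $Y_0$ variables meets at most $L^4|A|$ special clauses.
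- **(R4)** The growth conditions (B1) of Appendix B hold.

Condition (R4) implies that, for every $D$,
$$\#\{\text{literals in the descendants of }D\}\lesssim\alpha^{-4}N+\sum_{u\in D}T/J_u, \tag{8}$$
where $J_u$ is the value of $J$ at the start of round $u$.

Appendices A and B show that a condition checked after $r$ rounds fails with planted probability at most
$$\exp\big(-cL^{10}\alpha^{-3}(r+j_0)\big). \tag{9}$$

**Lemma 2.** *Outside a negligible event, $\sum_{\gamma\text{ regular}}\ell(\gamma)\ge\exp(-CL^9\alpha^{-4}N)$.*

*Proof.* By Markov's inequality, (9) with a smaller $c$ bounds, for every $r$, the $\ell$-weight in $F_1$ of the branches failing after $r$ rounds. For large $N$ this is less than $\eta e^{-3\eta r}$.

Grow all branches in parallel, discarding those that fail and keeping those that are complete. By (R1), each round preserves a fraction at least $1-\eta$ of the weight before discarding. By induction, the weight left after $r$ rounds is at least $e^{-3\eta r}$. Take $r=T$. ∎

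## V. Overlap between two branches.

For two branches $\gamma,\gamma'$, let $X_j$ be the number of literals that are among the first $j$ literals of both. Sums in this section run over regular branches.

**Lemma 3.** *For $j\le T$ and $0\le\lambda\le1/L$,*
$$\mathbb E\sum_{\gamma,\gamma'}\ell(\gamma)\ell(\gamma')\,e^{\lambda(X_j-j^2/2N)}\le\exp\Big[L^C\big(\alpha^{-4}N+\lambda\alpha^{-2}j+\lambda^2j^2/N\big)\Big]. \tag{10}$$
*For $X\ge2T/L^3$,*
$$\mathbb E\sum_{\gamma,\gamma'}\ell(\gamma)\ell(\gamma')\,1_{X_T\ge X}\le e^{-cL^{1/4}X}. \tag{11}$$

### A. One round of the second branch.

Draw $\gamma$ from the planted law, retaining only condition (R3). Let $H$ be its set of special clauses and $V$ the set of their variables, so that $|V|=O(T)$.

By Lemma 1, $F_1$ is the union of $H$ and a Poisson process of intensity $\chi\nu_1$, with $\chi\le1$. Apart from a vanishing fraction of clauses, $\chi=1$ on clauses with no literal false in $\gamma$, and $\chi\ge1-O(L/\alpha)$ on clauses with exactly one.

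Now grow $\gamma'$, and let $Y$ be the number of variables of $V$ it has assigned. We compare two measures on its next round, both defined by averaging the weight $\pi$. The *actual* measure uses the environment just described. The *reference* measure uses $\chi=1$ and $H=\emptyset$. The first has mass at most one, and the second has mass at least $1-\alpha^{-40}$.

By (R3), the number of clauses of $H$ in the pool of $\gamma'$ satisfies
$$n_H\le L^4(Y+Y_0)+M_2.$$
Under the reference measure, a clause of $H$ interferes with the round with probability $O(Ln_H/N)+o(1)$. If none does, the density of the actual measure with respect to the reference one is at least
$$(1-o(1))\,e^{-n_H/\Lambda}\prod_{a\text{ special}}\chi(a).$$
Indeed, lowering the intensity only increases the other Poisson factors.

A new special clause is an initial 2-clause, or is anchored in $V$, with probability $O((Y+j_0)/J)$. In that case $1-\chi$ has mean $O(L/\alpha)$, and otherwise it has mean $O(L/\alpha^2)$. Combining these bounds, the total variation distance between the two measures is
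$$\lesssim\vartheta:=\frac1{\alpha^2}+\frac{Y+Y_0}{\alpha J}. \tag{12}$$

### B. Exponential moments.

Let $\lambda_r=\lambda$ for $r\le j$, and $\lambda_r=0$ otherwise. Define
$$\mu_r=L^C\sum_{q=r}^T\frac{\alpha^{-1}+\lambda_q}{\alpha(q-1+j_0)}\;\lesssim\;\frac{\alpha^{-1}+\lambda_r}{\alpha}.$$
For round $r$, of size $k$, set
$$G=\lambda\,(\Delta X_j-kj/2N)+\mu_{r+1}\Delta Y,$$
omitting the first term once $\gamma'$ has $j$ literals. Then $|\rho e^G-1|\lesssim\alpha^{-1}+\lambda_r$.

The reference measure multiplied by $\rho$ is the planted law. Under that law each new literal is counted in $X_j$ with probability at most $j/2n$, and in $Y$ with probability $O(1/\alpha)$. Expanding $e^G$ to second order and using (12), the actual integral of $\rho e^G$ is at most
$$1+L^C\Big[\frac{\lambda_r}{\alpha^2}+\frac{\lambda_r^2j}N+\frac{\mu_r}{\alpha}+(\alpha^{-1}+\lambda_r)\,\vartheta\Big].$$

The part proportional to $Y+Y_0$ is at most $(\mu_r-\mu_{r+1})(Y+Y_0)$. It is absorbed by carrying a factor $e^{\mu_r(Y+Y_0)}$ along the branch. What remains is a growth by
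$$\exp\big[L^C(\alpha^{-3}+\lambda_r\alpha^{-2}+\lambda_r^2j/N)\big]$$
per round. The initial exponent $\mu_1Y_0$ is $\lesssim\alpha^{-4}N$. Multiplying over $r\le T$ proves (10).

For $r>Y_0$ we have $\vartheta=O(1/\alpha)$, so the rounds meeting $V$ have actual mass $\lesssim1/\alpha$. Giving each such round a factor $\alpha^{1/2}$ leaves a total weight at most $\exp(\alpha^{-1/3}T)$. If $X_T\ge X\ge2T/L^3$, condition (R2) forces at least $X/(3L^{1/4})$ such rounds. Since $\ln\alpha\sim\sqrt L$, this proves (11). ∎

## VI. Addition of the passive clauses.

### A. Elimination rule.

We condition on the number $M'$ of passive clauses. Outside a negligible event, $|M'-g^2\alpha N|\le\alpha^{-5}N$. These clauses are independent and uniform, and we reveal them in turn. Each one blocks a given complete branch with probability $p+o(1)$, where
$$p=3s^2-4s^3,\qquad s=T/2N.$$

We start with the regular branches. After $m$ clauses, each surviving branch has weight $W_m=\ell\,(1-p)^{-m}$. Let $Z_m$ be the total weight, and $\langle\cdot\rangle$ the corresponding Gibbs average.

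Each branch carries a graph on its rounds, initially made of its active links. A round is *crowded* if its connected component has at least two links. A new clause *offends* the branch if it blocks it, or if it creates a link with a crowded end. The *date* of the offence is the rank, in the branch, of the clause's second false literal. Links that do not offend are added to the graph. Thus a component containing a passive link has at most four rounds.

A single clause might offend almost all the weight, so we do not always eliminate every offended branch. For a new clause $a$, let $j(a)$ be the largest $j\le T$ such that offences of date at most $j$ have Gibbs probability at most $1/2$. We eliminate the branches offended by date $j(a)$. If $j(a)<T$, the clause is *deferred*. The offences it leaves behind will be repaired in Section VII.

**Lemma 4.** *There is an absolute constant $b$ such that, with $\Delta=L^{2b}\alpha^{-4}$, outside a negligible event,*
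$$Z_{M'}\ge e^{-\Delta N}\qquad\text{and}\qquad\sum_{a\text{ deferred}}\frac T{j(a)+j_0}\lesssim\alpha^{-4}N. \tag{13}$$

The proof takes the rest of this section. Let $\beta_m$ be the probability that the next clause is deferred. We stop at the first $m$ for which $Z_m<e^{-\Delta N}$ or $\beta_m>\alpha^{-5}$. Up to and including that time, $Z_m\ge e^{-\Delta N}/2$. Constants written $C$ below do not depend on $b$.

### B. Overlaps under the Gibbs measure.

For a pair of branches put $\xi=(X_T-T^2/2N)_+/N$ and $q=X_T/2N\le s^2+\xi/2$. A clause blocking both has two false literals in each. The probability $p_2$ of this event is therefore at most $3q^2+6qs^2+o(1)$, and
$$p_2-p^2\le C(\xi^2+\alpha^{-2}\xi+\alpha^{-5}). \tag{14}$$

Both branches survive the next clause with probability at most $1-2p+p_2+\beta_m+o(1)$. We multiply over clauses and apply Markov's inequality. Outside a negligible event, for all $m$ up to the stopping time, the Gibbs probability of prescribed values of $X_T$ and $X_j$ is at most their expected $\ell\ell'$-weight times
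$$\exp\big[N(3\Delta+C\alpha\xi^2+C\xi/\alpha)\big]. \tag{15}$$

For $\xi\ge1/(\alpha L^2)$, the bound (11) beats this factor. For smaller $\xi$, use (10) with $j=T$ and $\lambda=4C\alpha\xi+L^b/\alpha$. The gain $\lambda\xi N$ dominates all the other terms once $\xi\ge L^{b+C}\alpha^{-3}$. Hence
$$\xi\le L^{b+C}\alpha^{-3} \tag{16}$$
except with exponentially small Gibbs probability.

On the event (16), the factor (15) is at most $e^{4\Delta N}$ if $b$ is large. Using (10) again, now with $\lambda=1/L$, we find
$$\langle X_j\rangle-j^2/2N\lesssim\alpha^{-4}N+j^2/N. \tag{17}$$

### C. Deferred clauses.

Let $m_l$ be the Gibbs probability that the literal $l$ is among the first $j$ literals. Let $h_j$ be the number of literals with $m_l\ge1/6$. We have
$$\sum_lm_l=j,\qquad\sum_l(m_l-j/2N)^2=\langle X_j\rangle-j^2/2N.$$
Since $h_j\le h_T$, (16) and (17) give
$$h_j\lesssim\min\big(j,\ \alpha^{-4}N+j^2/N,\ \alpha^{-3}N\big).$$
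Treating separately $j\le\alpha^{-2}N$ and $j>\alpha^{-2}N$, we deduce $h_j^2\lesssim\alpha^{-4}jN$.

If $j(a)<j$, some pair of literals of $a$ is false by date $j$ with Gibbs probability greater than $1/6$. Therefore
$$\mathbb P\big(j(a)<j\big)\le(h_j/N)^2\lesssim\min\big(\alpha^{-6},\ \alpha^{-4}j/N\big).$$
In particular $\beta_m\lesssim\alpha^{-6}$, so the condition on $\beta_m$ never causes the stop.

Summing over dyadic values of $j$, each clause contributes a conditional mean $\lesssim\alpha^{-5}$ to the sum in (13). Its contribution is nonnegative and at most $T/j_0=O(N/M_2)$. Chernoff's bound proves the second part of (13) up to the stopping time.

### D. Evolution of the total weight.

A branch survives only if each passive clause is either deferred or does not block it. The set of such clauses has probability between $1-p-o(1)$ and $1-p+\alpha^{-5}+o(1)$. Thus, up to a factor $e^{O(\alpha^{-4}N)}$, expected $W_m$-weights are bounded by probabilities under the planted law, extended by drawing each passive clause uniformly from that set.

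Under this extended law, condition on the rounds. Links come from Poisson active clauses, from passive clauses, and from the unassigned literal of a clause picked with sign $+$. Together they are dominated by a Poisson multigraph on $T$ vertices, with intensity $O(L^2/N)$ per pair.

Except with probability $e^{-\alpha^{-3}N}$, this multigraph has at most $L^3\alpha^{-2}N$ edges, of which at most $L^7\alpha^{-3}N$ touch an earlier edge. The number of crowded rounds is at most four times the latter. By Markov's inequality, it is $\lesssim\alpha^{-3}N$ except with exponentially small Gibbs probability.

Let $\kappa_0$ be the Gibbs probability that the next clause blocks, and $\kappa_1$ the Gibbs probability that it offends through a link. Averaging over this clause, (14), (16) and the bound on crowded rounds give
$$\mathbb E\kappa_0=p+o(1),\qquad\mathbb E(\kappa_0-p)^2=\langle p_2\rangle-p^2+o(1)\le L^{b+C}\alpha^{-5},\qquad\mathbb E\kappa_1\le L^C\alpha^{-5}.$$

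The eliminated fraction $\kappa$ is at most $\min(1/2,\kappa_0+\kappa_1)$, and equals $\kappa_0+\kappa_1$ unless the clause is deferred. Using $\ln(1-u)\ge-u-u^2$ for $u\le1/2$,
$$\mathbb E\ln\frac{Z_{m+1}}{Z_m}=\mathbb E\ln\frac{1-\kappa}{1-p}\ge-L^{b+C}\alpha^{-5}.$$

For $b$ large, the total drift is at least $-\Delta N/4$, and $\ln Z_0\ge-\Delta N/4$ by Lemma 2. The increments of $\ln Z_m$ are bounded by one. By Azuma's inequality, stopping is a negligible event. ∎

## VII. Back to the true search tree.

### A. Comparison of the weights.

Let $\gamma$ be a surviving branch, and $B$ the set of passive clauses blocking it. These clauses are all deferred, so $|B|\lesssim\alpha^{-4}N$ by (13). Then $\gamma$ is a branch of $F\setminus B$. Since $1/u\ge e^{1-u}$, its true weight in that formula satisfies
$$w_B(\gamma)\ge\tilde w(\gamma):=\prod_{\text{moves}}\frac e{2yU}\;\prod_{a\in F}e^{-K^\circ(a)}.$$

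Define the following functions of a clause:
$$\psi=\frac{\nu_1e^{-K^\circ}}{gz_*},\qquad f_1=z_*e^{K^\circ-K},\qquad f_2=\frac{z_*e^{K^\circ}}{1-p},\qquad f=gf_1+g^2f_2.$$
On nonblocking 3-clauses, $gf_1\psi$ is the planted active intensity. Likewise $g^2f_2\psi$ is the uniform passive intensity, of total mass $g^2\alpha N+o(N)$. Sums over $a$ below run over possible nonblocking clauses.

We first compute two masses. In each round, $\sum_a\nu_1e^{-K}$ decreases by $1+k\Lambda/n$, up to $O_\alpha(1/N)$.

For $\psi$, give coefficients $1$, $y$ and $z$ to satisfied, pool and untouched clauses. The update of $K^\circ$ lowers the resulting sum by one. By (1), the assignment of $k$ variables together with the change of $y,z$ lowers it by $kxU/n$. This sum starts at $\alpha N+O(M_2)$ and ends at $\sum_a\psi$. Subtracting the two balances,
$$\sum_a(f-1)\psi=\sum_{\text{moves}}k\,\frac{xU-\Lambda}n+O(M_2). \tag{18}$$

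Next we substitute (7) into $\ell/\tilde w$. We have $P(+)y/x=1$ and $P(-)y/x=x$, and the two kinds of move have $k$ and $k-1$ special clauses respectively. Each assigned variable thus contributes one factor $x$. By (2), the product of these factors with $z_*^{-\alpha N}$ is $e^{-\omega N+o(N)}$. With (18), this gives
$$W_{M'}(\gamma)=e^{-\omega N+O(M_2)}\;\hat w(\gamma)\;\Xi(\gamma), \tag{19}$$
where
$$\hat w=\tilde w\prod_{\text{special}}\frac1g\;\prod_{\substack{\text{active,}\\ \text{not special}}}\frac{f_1}f\;\prod_{\text{passive}}\frac{f_2}f,\qquad \Xi=e^{-\sum_a(f-1)\psi}\prod_{\text{not special}}f.$$
The products run over the 3-clauses of $F$. The 2-clauses are absorbed in the term $O(M_2)$.

From (1), $z_*=1-g^2p+O(\alpha^{-3})$. Hence $f-1=O(\alpha^{-3})$ on clauses that never entered the pool. The other clauses have mass $O(N)$, and on them $f-1=O(L^2/\alpha^2)$ by (6). The mean of $\Xi$ under the extended planted law is therefore at most
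$$\exp\Big[\sum_a(f-1)^2\psi+O(\alpha^{-4}N)\Big]\le\exp(CL^4\alpha^{-4}N).$$

Outside a negligible event, the branches with $\Xi>e^{2\Delta N}$ thus carry less than half of $Z_{M'}$. Lemma 4 and (19) then give
$$\sum_{\gamma\text{ surviving}}\hat w(\gamma)\ge e^{(\omega-4\Delta)N}. \tag{20}$$

### B. Repairing a branch.

For each clause $a$ that offended the surviving branch $\gamma$, take the rounds of its false literals other than the first. Call $D$ the set of all these rounds. Each has $J_u\ge j(a)+j_0-L$, so $\sum_{u\in D}T/J_u\lesssim\alpha^{-4}N$ by (13).

Call a round *forbidden* if it belongs to $D$, or is reached from $D$ by following links of the graph forward in time. Delete the moves of all descendants of forbidden rounds.

Passive links occur only in components with at most four rounds. The deleted rounds are therefore the descendants of a set obtained by adding at most three later rounds to each member of $D$. By (8), they contain $\lesssim\alpha^{-4}N$ literals.

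We claim that the remaining moves form a branch $\gamma'$ of $F$. Let $S_r$ be the set of literals in the rounds of $\gamma$, up to round $r$, that are not forbidden. An offending clause has at most one false literal under $S_r$. Any other clause with two false literals under $S_r$ has a true literal, either in the round of the second one or in a round linked to it. That round is not forbidden. So $S_r$ leaves no empty or unit clause in $F$.

Propagation from the kept moves therefore stays inside $S_r$ and meets no contradiction. By induction it produces all the literals of the kept rounds, since their anchors are kept. Each picked clause has length two when its turn comes. This proves the claim.

Outside a negligible event, any $k\ge\alpha^{-4}N$ variables meet at most $10\alpha k$ clauses. At a kept move, the number of 2-clauses in $\gamma'$ exceeds that in $\gamma$ by at most $|B|$ plus the number of clauses meeting deleted variables. This excess is $\lesssim\alpha^{-3}N$.

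By (R1) and $\sum1/\Lambda=O(L/\alpha)$, the product of the probabilities of the kept moves in $\gamma$ is at most $e^{\Delta'N}w(\gamma')$, for some $\Delta'\lesssim\alpha^{-4}$. We take $\Delta'$ large enough that $\Delta'N$ also bounds $|B|$ and the number of deleted moves.

### C. Summation.

Let $B\subset F$ have at most $\Delta'N$ clauses, and let $\gamma$ be a complete branch of $F\setminus B$ with rounds of size at most $L$. Call $(B,\gamma)$ *repairable* if deleting at most $\Delta'N$ moves gives a branch of $F$ with the weight inequality just obtained. This property does not depend on which clauses are active. Let
$$Z_{\rm rep}(F)=\sum_{(B,\gamma)\text{ repairable}}w_B(\gamma).$$

The pair $(B,\gamma)$ determines its special clauses: they are the picked clauses and the blocking clauses of $F\setminus B$. Given $F$, average over the choice of active clauses. By the definition of $f$, the mean of $\hat w\,1_{\{\text{special clauses are active}\}}$ is exactly $\tilde w$. Markov's inequality and (20) give $Z_{\rm rep}\ge e^{(\omega-5\Delta)N}$ outside a negligible event.

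There are $e^{O(L\Delta'N)}$ choices for $B$ and for the positions of the deleted moves. At each such position, the weights of all possible moves sum to two. Hence
$$Z_{\rm rep}(F)\le e^{O(L\Delta'N)}\,Q(F),$$
which proves the Proposition. ∎

## VIII. Conclusion and perspectives.

At large fixed ratio, the quenched exponent of DPLL-GUC lies below the annealed one by $\alpha^{-4}$, up to a power of $\ln\alpha$. The annealed average is dominated by instances in which the positive and negative occurrences of variables are slightly more unbalanced than usual. No other fluctuation has an effect of larger order, logarithms aside.

The relative error of the annealed theory is thus about $\alpha^{-3}$. This is consistent with the close agreement reported in [5], although our constants do not cover the ratios simulated there.

Three questions remain open. We have not removed the logarithmic factor, nor shown that $N^{-1}\ln Q$ converges. Our lower bound concerns the average over runs on a typical instance, and for a single run only the upper bound is proved. Finally, the method needs small overlaps between branches, and does not reach the neighborhood of the satisfiability threshold.

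## Appendix A: Concentration of the weight of a round.

We prove (9) for condition (R1). Fix a node of the planted branch. By Lemma 1 its residual active formula is a Poisson process, with pool mass $\Lambda$. Write
$$\sum_{\text{simple}}\pi\rho=e^{1-C_2/\Lambda}\,\frac{C_2-A+S}\Lambda,\qquad A=\sum_{\text{not simple}}\frac{P(\pm)}2,\qquad S=\sum_{\text{simple}}\frac{P(\pm)}2(\rho-1).$$
The left side has mean at least $1-\alpha^{-40}$. Since $C_2/\Lambda\to1$ in mean square and $A\ge0$, it follows that $\mathbb ES\ge-\alpha^{-30}\Lambda$.

An *obstacle* is one of the following:

- a set of $L$ pool clauses reached by successive implications from one literal;
- a tree of at most $L$ pool clauses, with one more residual clause containing two of its variables.

A given literal starts an obstacle of the first kind with probability at most $\alpha^{-50}$. The expected number of obstacles of the second kind is $O_\alpha(1)$. These probabilities sum to at most $\alpha^{-30}\Lambda$.

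Let $m_0$ be the largest number of clause-disjoint obstacles. The van den Berg–Kesten inequality [12] bounds the probability that increasing events occur disjointly by the product of their probabilities. Summing over families of obstacles gives
$$\mathbb E\,2^{m_0}\le\exp(4\alpha^{-30}\Lambda).$$
Deleting at most $(L+1)m_0$ clauses removes all obstacles.

In a formula without obstacles, every move is simple and each variable belongs to $O(L^2)$ rounds. The second fact holds because the literals implying $l$ are the negations of those implied by $\bar l$. Adding any $d$ clauses to such a formula affects $O(L^2d)$ moves, and changes $S$ by $O(L^4d/\alpha)$.

The family of obstacle-free pools is closed under deletion, so $S$ is $O(L^4/\alpha)$-Lipschitz on it. Extend it to a function $\hat S$ on all pools with the same Lipschitz constant. Then
$$A=O(L^3m_0),\qquad|S-\hat S|=O(L^5m_0/\alpha),\qquad\mathbb E\hat S\ge-\alpha^{-20}\Lambda.$$

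Let $\varepsilon=L^5\alpha^{-2}$. By the Chernoff and bounded-difference inequalities, except with probability $e^{-c\varepsilon^2\Lambda}$,
$$|C_2-\Lambda|\le\varepsilon\Lambda,\qquad m_0\le\varepsilon^2\Lambda,\qquad\hat S\ge\mathbb E\hat S-CL^4\varepsilon\Lambda/\alpha.$$
In that case
$$\sum\pi\rho\ge1-O(L^3\varepsilon^2+L^4\varepsilon/\alpha)\ge1-\eta.$$
Since $\Lambda\ge c\alpha(r+j_0)$, this proves (9) for (R1).

## Appendix B: Dependencies between rounds.

**Condition (R2).** A round contributes at most $L$ literals to the count, with conditional mean at most $e^{-cL^{1/4}}$. By Azuma's inequality, the failure probability is at most $\exp(-cT/L^8)$.

**Condition (R3).** Fix $A$. A special clause of a given round meets $A$ with conditional probability $O(L|A|/J)$. These probabilities sum to $O(L^2|A|)$. More than $L^3|A|$ rounds therefore meet $A$ with probability at most $e^{-L^3|A|}$. There are $e^{O(L|A|)}$ sets of this size, and a union bound gives (9).

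**Condition (R4).** Divide the rounds into blocks $J_0\le J<2J_0$, with $J_0=2^ij_0$. For a set $D$ of round numbers, let $\zeta$ be the current number of literals in its descendants, divided by $J$. Put $\delta=L^{10}\alpha^{-3}$. We require, for every block and every $D$,
$$\zeta_{\rm end}\le e^{C(J_0/T+1/L)}\,\zeta_{\rm start}+L^6\Big(\frac{|D|}{J_0}+\delta\Big), \tag{B1}$$
where $|D|$ counts only the rounds up to the end of the block. There are at most $L$ blocks, so the exponential factors have a bounded product. Iterating (B1) gives (8).

To bound the failure probability, fix $D$ and consider a round outside $D$, of size $k$. Each of its special clauses is anchored in a descendant with probability $(1+O(L/\alpha))\zeta$. The round receives an active link from a descendant with probability $O(k\zeta/\alpha)$. It has more than one special clause only if propagation branches, and the mean offspring is $O(J/T)$.

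The increment of $\zeta$ is $k(1_{\rm descendant}-\zeta)/(J+k)$. It is bounded by $L/J_0$, and satisfies
$$\mathbb E\,\Delta\zeta\le C\Big(\frac{J_0}T+\frac L\alpha\Big)\frac\zeta{J_0},\qquad\mathbb E(\Delta\zeta)^2\le\frac{CL^2\zeta}{J_0^2}.$$

Start the block with $\lambda=J_0/L^3$, and divide $\lambda$ by $1+C(J_0/T+1/L)/J_0$ at each round. Then $e^{\lambda\zeta}$ is a supermartingale, apart from a factor at most $e$ for each round of $D$. By Markov's inequality, (B1) fails with probability at most $\exp[-L^2(|D|+\delta J_0)]$. The sum over all $D$ is at most $e^{-\delta J_0}$, which gives (9).

## Appendix C: The initial descent.

We deduce the lower bound of the theorem from the Proposition. Run GUC on the 3-SAT instance for $j_1=\lfloor\alpha^{-10}N\rfloor$ steps, always with the move $+$. Abandon the descent if a unit clause appears. This happens during the first $N^{1/4}$ steps with probability $o(1)$.

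Call the state after $j$ steps *standard* if:

- $\alpha j\le C_2\le2\alpha j$ and $C_3\ge\alpha N-4\alpha j$;
- at most a fraction $\alpha^{-4}$ of the occurrences in 2-clauses share their variable with another 2-clause.

Given $C_2$ and $C_3$, the residual formula is uniform. Each step creates about $3\alpha/2$ two-clauses on average, and each occurrence repeats an earlier variable with probability $O(\alpha^{-9})$. By Chernoff's bound, the descent reaches a nonstandard state at step $j\ge N^{1/4}$ with probability at most $e^{-c\alpha^{-3}j}$.

By Markov's inequality, with high probability over $F$ the same bound holds given $F$, with a smaller $c$, for all these $j$. From a standard state, the next step is abandoned with probability at most $\alpha^{-4}$. The induction of Lemma 2 then shows that, given $F$, the descent ends in a standard state with probability at least $\frac12e^{-3\alpha^{-4}j_1}$.

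Such a final state satisfies the hypotheses of the Proposition, with $N-j_1$ variables and a ratio $\alpha+O(\alpha^{-9})$. This shift changes $\omega$ by $O(\alpha^{-9})$. By the Proposition and Markov's inequality, the final states violating its conclusion have probability at most $e^{-c\alpha^{-3}j_1}$ given $F$, with high probability.

The other standard final states thus have total weight at least $\frac14e^{-3\alpha^{-4}j_1}$. Summing the weights of the subtrees below them gives $\ln Q(F)\ge N(\omega-L^C\alpha^{-4})$. ∎

## References.

[1] M. Davis, G. Logemann and D. Loveland, Commun. ACM **5**, 394 (1962).

[2] D. Achlioptas and F. Vorobyev, *The random k-SAT threshold is at most the survey propagation prediction*, arXiv:2611.40512 (2026).

[3] V. Chvátal and E. Szemerédi, J. ACM **35**, 759 (1988).

[4] P. Beame, R. Karp, T. Pitassi and M. Saks, SIAM J. Comput. **31**, 1048 (2002).

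[5] S. Cocco and R. Monasson, *Analysis of the computational complexity of solving random satisfiability problems using branch and bound search algorithms*, Eur. Phys. J. B **22**, 505 (2001); arXiv:cond-mat/0012191.

[6] S. Cocco and R. Monasson, *Heuristic average-case analysis of the backtrack resolution of random 3-satisfiability instances*, Theor. Comput. Sci. **320**, 345 (2004); arXiv:cs/0401011.

[7] R. Monasson, *A generating function method for the average-case analysis of DPLL*, Lecture Notes in Computer Science **3624**, 402 (2005); arXiv:cs/0506069.

[8] O. Dubois, Y. Boufkhad and J. Mandler, *Typical random 3-SAT formulae and the satisfiability threshold*, Proc. 11th ACM-SIAM Symposium on Discrete Algorithms (2000).

[9] F. Guerra and F. L. Toninelli, J. Math. Phys. **43**, 3704 (2002).

[10] D. Achlioptas and A. Coja-Oghlan, *Algorithmic barriers from phase transitions*, Proc. 49th IEEE Symposium on Foundations of Computer Science (2008).

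[11] M.-T. Chao and J. Franco, Inform. Sci. **51**, 289 (1990).

[12] J. van den Berg and H. Kesten, J. Appl. Probab. **22**, 556 (1985).
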